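\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\RSet}{\mathtt{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{Optimal Constrained Submodular Maximization with\\ Nearly Linearly Many Queries in Logarithmically Many Rounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many algorithms for constrained submodular maximization begin by optimizing the multilinear relaxation over a down-closed polytope. Buchbinder and Feldman (2016) gave a $0.385$-approximation for this task. Recently, Chen, Gao, Lin, Sun and Zhang (2026) characterized the best ratio attainable in polynomial time, a constant $\chi \in [0.4641, 0.4705]$. Their algorithm is sequential, and it makes about $n^5$ value queries even for a matroid.

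We show that the optimal ratio costs almost nothing in access to the objective. For every constant $\eps>0$ and every solvable down-closed polytope, we obtain the ratio $\chi - \eps$ using $O(n\log^3 n)$ value queries in $O(\log n)$ adaptive rounds. The number of queries is optimal up to a polylogarithmic factor, and the number of rounds is optimal up to a factor of $O(\log\log n)$. The main new tool is a reduction to objectives whose singleton marginals sum to $O(1)$ times the optimum on every feasible point.
\end{abstract}

\section{Introduction}

Submodular functions capture diminishing returns. They include cut functions, coverage functions and log-determinants, and the problem of maximizing them under constraints arises in both combinatorial optimization and machine learning.

Algorithms for this problem tend to follow one of two approaches. Combinatorial algorithms, such as greedy and local search, are often fast, but each of them depends on the structure of a particular constraint. The other approach solves a fractional problem, called the \emph{multilinear relaxation}, and then rounds the solution. Rounding methods are known for many constraints~\cite{CCPV11,CVZ14,V13}, and thus, one solver for the relaxation serves many problems. This approach gives the best known ratios, but it usually needs a long sequence of expensive evaluations of the objective.

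\subsection{Maximizing the Multilinear Relaxation}

Let $\cN$ be a ground set of size $n$. A function $f\colon 2^\cN \to \bR$ is \emph{submodular} if $f(A)+f(B) \geq f(A\cup B)+f(A\cap B)$ for all $A,B \subseteq \cN$. For $x\in[0,1]^\cN$, let $\RSet(x)$ be a random set that contains each element $u$ independently with probability $x_u$. The \emph{multilinear extension} of $f$ is $F(x)=\bE[f(\RSet(x))]$, and the multilinear relaxation asks to maximize $F$ over a polytope $P\subseteq[0,1]^\cN$. We assume that $f$ is non-negative, that $P$ is \emph{solvable} (linear functions can be optimized over it), and that $P$ is \emph{down-closed} ($\zero\le y\le x\in P$ implies $y\in P$). We denote by $OPT$ a set maximizing $f$ among the sets whose characteristic vectors lie in $P$.

For monotone functions the optimal ratio is $1-1/e$~\cite{CCPV11}. For general functions the ratio was raised from $1/e$~\cite{FNS11} to $0.372$~\cite{EN16}, and then by Buchbinder and Feldman to $0.385$~\cite{BF19} and $0.401$~\cite{BF24}. In 2026, Aggarwal and Lu~\cite{AL26} obtained $4/9$, and Aggarwal and Du~\cite{AD26} obtained $2\sqrt3-3 \approx 0.4641$. On the hardness side, the bound of $0.478$~\cite{GV11} was lowered to $8/17$~\cite{FK26} and to about $0.47044$~\cite{AL26}. Finally, Chen et al.~\cite{CGLSZ26} defined a constant $\chi$ by a variational problem, and proved that $\chi-\eps$ is attainable in polynomial time while $\chi+\eps$ requires exponentially many queries. For a general polytope their algorithm makes $O_\eps(n^6\log^2 n)$ exact value and gradient queries to $F$. For a matroid it makes $O_\eps(n^5\log^2 n)$ value queries to $f$.

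A separate line of work studies \emph{adaptivity}, the number of rounds needed when the value queries of a round must be chosen before any of them is answered. Even for a monotone function and a cardinality constraint, a constant ratio requires $\Omega(\log n/\log\log n)$ rounds~\cite{BS18} and $\Omega(n/\log n)$ queries~\cite{LFKK22}. Algorithms of polylogarithmic adaptivity are known for matroids and for packing constraints~\cite{CQ19,ENV19}. To our knowledge, the best published ratio of such an algorithm for non-monotone functions under these constraints is $1/e-\eps$~\cite{ENV19}.

\subsection{Our Contribution}

We show that the optimal ratio can be combined with nearly optimal query complexity and nearly optimal adaptivity, in the full generality of~\cite{BF19}.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$ there is a randomized polynomial time algorithm that, given a non-negative submodular function $f$ and a solvable down-closed polytope $P\subseteq[0,1]^\cN$, finds $x\in P$ with
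\[
 \bE[F(x)] \geq (\chi-\eps)\cdot f(OPT) \enspace.
\]
The algorithm makes $O_\eps(n\log^3 n)$ value queries to $f$ in $O_\eps(\log n)$ adaptive rounds.
\end{theorem}

In particular, these resources suffice for the ratio $0.464$. Randomized pipage rounding loses nothing in expectation for a matroid polytope and makes no value queries~\cite{V13}. Hence, we also get the following.

\begin{corollary}
For every constant $\eps>0$, a non-negative submodular function can be maximized subject to a matroid constraint with ratio $\chi-\eps$, in polynomial time, using $O_\eps(n\log^3 n)$ value queries in $O_\eps(\log n)$ adaptive rounds.
\end{corollary}

We stress what Theorem~\ref{thm:main} does not give. It does not narrow the known numerical bounds on $\chi$, and it leaves a gap of $O(\log\log n)$ in the number of rounds. The rounds count only queries to $f$; between them, the algorithm makes polynomially many sequential linear optimizations over $P$. Finally, for each $\eps$ the algorithm uses a finite table of constants, whose size we do not bound explicitly.

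Our starting point is the method of~\cite{AL26,AD26,CGLSZ26}, which builds on~\cite{PA24}. At every $x\in P$ one finds a point $\hat x\le x$ and a direction $g$ such that either $\hat x$ is good or $g$ points from $x$ towards the optimum. An online learning algorithm that is fed these directions must then reach a good point. The number of steps depends on the size of the directions, which can exceed the optimum by a factor polynomial in $n$. We remove this dependence in three stages.

First, we contract a small random set, chosen in $O(\log n)$ rounds. Afterwards, the positive singleton marginals $w_u$ sum to a constant times the optimum on every point of $P$. The contracted set does not appear in the output, but a fresh sample of slightly larger density is an adequate substitute for it. Second, we construct directions that certify the ratio $\chi$ and obey $|g_u|=O(w_u)$ for every element $u$. Mirror ascent with a $w$-weighted entropy then converges in $O(\log n)$ steps. Third, we compute each direction with nearly linearly many queries. Plain sampling fails here because a marginal may be very negative with a tiny probability. We locate such marginals by group testing.

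The second stage borrows several ideas. The constant $\chi$, the derivation of directions by duality, and the joint treatment of small coordinates after omitting an intermediate range are from~\cite{CGLSZ26}. Marginals along a chain of small coordinates appear in~\cite{AD26}. Since we need directions of a special form, we prove the required statement directly from the definition of $\chi$. The first stage is in the spirit of adaptive sampling~\cite{BS18}, and the third adapts the heavy hitters technique of~\cite{CM05}.

\section{Preliminaries}

We write $f(A\mid S)=f(A\cup S)-f(S)$ and $f(u\mid S)=f(\{u\}\mid S)$; note that $f(u\mid S)=0$ for $u\in S$. For a real $s$, let $s_+=\max\{s,0\}$ and $s_-=\max\{-s,0\}$. By submodularity, $f(u\mid S)_+$ is non-increasing in $S$. We use $\one_S$ for the characteristic vector of $S$ and $\circ$ for the coordinate-wise product, and we let $w(S)=\ip{w}{\one_S}$. Real arithmetic, including logarithms, has unit cost. We will use the standard facts
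\begin{equation}\label{eq:basic}
 (1-x_u)\cdot\partial_uF(x)=\bE[f(u\mid\RSet(x))]
 \qquad\text{and}\qquad
 \sum_{u\in\cN} f(u\mid S)_-\le f(S) \enspace.
\end{equation}
The second follows from non-negativity by adding to $S$ all the elements of negative marginal.

We assume $n\geq 2$ and $\one_{\{u\}}\in P$ for every $u$. An element violating the last condition is not in $OPT$, and can be detected by one linear optimization and removed. The \emph{marginal vector} of a random set $O$ is $\bE[\one_O]$. We compete with
\[
 V=\max\{\bE[f(O)] : O \text{ is a random set whose marginal vector is in } P\} \enspace.
\]
Clearly, $V\ge f(OPT)$ and $V\geq f(\{u\})$ for every $u$.

\begin{lemma}[Lemma 2.2 of~\cite{BFNS14}]\label{lem:sampling}
If $f$ is non-negative and submodular, and a random set $A$ contains each element with probability at most $p$, then $\bE[f(A)]\ge(1-p)f(\varnothing)$.
\end{lemma}

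A smooth function on a box is \emph{DR-submodular} if all the entries of its Hessian are non-positive. Such a function is concave along non-negative directions. Multilinear extensions of submodular functions are DR-submodular, and the property is preserved by affine substitutions whose linear part is non-negative.

\begin{lemma}\label{lem:perturb}
Let $\Phi$ be non-negative and DR-submodular on a box $[\zero,m]$, let $z$ be in the box and let $p\in(0,1]$. If $(1-p)z\le z'\le z+p(m-z)$, then $\Phi(z')\ge(1-p)^2\Phi(z)$.
\end{lemma}
\begin{proof}
Let $z''$ be the coordinate-wise maximum of $z$ and $z'$. The points $z+(z''-z)/p$ and $z''-(z''-z')/p$ are in the box. Hence, concavity and non-negativity give $\Phi(z'')\ge(1-p)\Phi(z)$ and $\Phi(z')\ge(1-p)\Phi(z'')$.
\end{proof}

Next, we recall the definition of $\chi$ from~\cite{CGLSZ26}. Let $q\in(0,1)^k$ be rational. For functions of $(a,b)\in[0,1]^k\times[0,1]^k$, define $\cD_j=(1-q_j)\partial_{a_j}-q_j\partial_{b_j}$. A function $J$ is \emph{balanced} if $\cD_jJ(y,y)=0$ for all $j$ and all $y\in[0,1]^k$. Then,
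\begin{equation}\label{eq:chi}
 \chi=\inf_{k,q,J}\ \frac{\max_{\zero\le y\le q}J(y,y)}{J(\one,\zero)} \enspace,
\end{equation}
where $J$ ranges over the balanced polynomials with rational coefficients that are positive, and have only strictly negative Hessian entries, throughout the cube. The results quoted above give $2\sqrt3-3\le\chi<1/2$.

Finally, we need to solve entropy-regularized problems over $P$. For a vector $x$, let $\bar x=x+\frac1n\one$. Logarithms of vectors are taken coordinate-wise.

\begin{lemma}\label{lem:fw}
Given $w\in\bR_{\ge0}^\cN$, $c\in\bR^\cN$ and $\zeta\in(0,1]$, one can find with $O(n^2/\zeta)$ linear optimizations over $P$ a point $x\in P$ such that $\ip{c-w\circ\ln\bar x}{v-x}\le\zeta\|w\|_\infty$ for all $v\in P$.
\end{lemma}
\begin{proof}
The vector $c-w\circ\ln \bar x$ is the gradient of the concave function $\ip cx-\sum_u w_u(\bar x_u\ln\bar x_u-\bar x_u)$, whose curvature constant over $P$ is at most $n^2\|w\|_\infty$. Within $K$ iterations, the Frank--Wolfe algorithm finds a point whose duality gap is $O(1/K)$ times the curvature constant~\cite[Theorem~2]{J13}.
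\end{proof}

\section{Main Algorithm}

For a non-negative submodular function $h$, define its \emph{weights} by $w_u=h(u\mid\varnothing)_+$, and its \emph{width} by
\[
 \Lambda(h)=h(\varnothing)+\max_{v\in P}\ip wv \enspace.
\]
The weights upper bound all the marginals of $h$, and $\|w\|_\infty\le\Lambda(h)$. For a set $Z$, let $f_Z(S)=f(Z\cup S)$. This function is non-negative and submodular.

Our algorithm has two components. The first, analyzed in Section~\ref{sec:width}, reduces the width.

\begin{theorem}\label{thm:width}
For every $\eps\in(0,1/4]$ there is a polynomial time algorithm that makes $O(n\log n)$ queries in $O(\log n)$ rounds, and outputs a random set $Z$ and a random vector $z\in\eps P$ such that:
\begin{enumerate}
\item[(i)] $\Pr[u\in Z]\le\eps^2$ for every $u\in\cN$;
\item[(ii)] $\bE[\Lambda(f_Z)]\le7V/\eps^2$;
\item[(iii)] $\bE\big[\sum_{u\in Z}f(u\mid\RSet(z))_+\big]\le\eps V$, where $\RSet(z)$ is sampled with fresh randomness.
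\end{enumerate}
\end{theorem}

The second component, analyzed in Section~\ref{sec:direction}, finds a direction of ascent.

\begin{theorem}\label{thm:direction}
Let $1/\kappa\geq 10$ be an integer. There are a constant $B=B(\kappa)\geq 1$ and a polynomial time algorithm with the following property. It gets a point $x\in P$ and a non-negative submodular function $h$ with $\Lambda(h)\le1$, weights $w$ and multilinear extension $H$. It makes $O_\kappa(n\log^2n)$ queries in $O(1)$ rounds, and outputs random vectors $\hat x$ and $g$ with $\zero\le\hat x\le x$ and $|g_u|\le Bw_u$ for all $u$. For every random set $O$ whose marginal vector $o$ is in $P$,
\[
 \chi\cdot\bE[h(O)]\le\bE[H(\hat x)]+\bE[\ip g{o-x}]+21\kappa \enspace.
\]
\end{theorem}

Algorithm~\ref{alg:main} combines the two. Its parameters are $\eps\in(0,1/4]$, $\kappa=1/\lceil154/\eps^3\rceil$, $\gamma=\kappa/(6B^2)$ and $T=\lceil4\ln(n+1)/(\kappa\gamma)\rceil$. In the degenerate case $\Lambda(f_Z)=0$ we have $f_Z\equiv0$, and the algorithm skips to its last line with $\hat x=\zero$.

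\begin{algorithm}
\caption{\textsf{Main Algorithm}$(f,P)$}\label{alg:main}
\DontPrintSemicolon
Obtain $Z$ and $z$ from Theorem~\ref{thm:width}.\\
Let $h=f_Z/\Lambda(f_Z)$, let $w$ be the weights of $h$, and let $x^0=\zero$.\\
\For{$t=0$ \KwTo $T-1$}{
 Obtain $\hat x^t$ and $g^t$ by applying Theorem~\ref{thm:direction} to $h$ and $x^t$.\\
 Obtain $x^{t+1}$ by applying Lemma~\ref{lem:fw} to $w$, $c=\gamma g^t+w\circ\ln\bar x^t$ and $\zeta=\gamma^2$.
}
Let $\hat x$ be a uniformly random vector among $\hat x^0,\dots,\hat x^{T-1}$.\\
\Return{$x=\one-(\one-z)\circ(\one-(1-\eps)\hat x)$.}
\end{algorithm}

The loop is mirror ascent, and the next lemma is the usual regret bound for it.

\begin{lemma}\label{lem:regret}
For every $o\in P$, $\frac1T\sum_{t<T}\ip{g^t}{o-x^t}\le\kappa$.
\end{lemma}
\begin{proof}
Elements with $w_u=0$ have $g^t_u=0$ and can be ignored. Let
\[
 \Pi_t=\sum_uw_u\big[\bar o_u\ln(\bar o_u/\bar x^t_u)-\bar o_u+\bar x^t_u\big]\geq 0 \enspace.
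\]
Fix $t$, and write $p=\bar x^t$, $p'=\bar x^{t+1}$ and $s_u=\gamma g^t_u/w_u\in[-1,1]$. Lemma~\ref{lem:fw} gives $\gamma\ip{g^t}{o-x^{t+1}}\le\sum_uw_u(\bar o_u-p'_u)\ln(p'_u/p_u)+\gamma^2$. Hence,
\[
 \gamma\ip{g^t}{o-x^t}\le\Pi_t-\Pi_{t+1}+\gamma^2+\sum_uw_u\big[s_u(p'_u-p_u)-p'_u\ln(p'_u/p_u)+p'_u-p_u\big] \enspace.
\]
The bracket is maximized by $p'_u=p_ue^{s_u}$, where it equals $p_u(e^{s_u}-1-s_u)\le p_u\gamma^2B^2$. Since $\Lambda(h)=1$, we have $\ip w{\bar v}\le2$ for every $v\in P$. Thus, the last sum is at most $2\gamma^2B^2$, and $\Pi_0\le2\ln(n+1)$. Summing over $t$, the average is at most $2\ln(n+1)/(\gamma T)+3\gamma B^2\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on time, queries and rounds follow from Theorems~\ref{thm:width} and~\ref{thm:direction} because $T=O_\eps(\log n)$. The output is feasible since $x\le z+(1-\eps)\hat x\in P$.

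Let $O$ be a random set attaining $V$, independent of the algorithm, and let $F_Z$ be the multilinear extension of $f_Z$. Theorem~\ref{thm:direction} and Lemma~\ref{lem:regret} give
\[
 \bE[F_Z(\hat x)\mid Z]\ge\chi\cdot\bE[f(Z\cup O)\mid Z]-22\kappa\Lambda(f_Z) \enspace.
\]
By (i) and Lemma~\ref{lem:sampling}, $\bE[f(Z\cup O)]\ge(1-\eps^2)V$. Using also (ii), $\bE[F_Z(\hat x)]\ge(\chi(1-\eps^2)-\eps)V$.

Now sample $Z'=\RSet(z)$ and $Y=\RSet((1-\eps)\hat x)$ independently, so that $Z'\cup Y$ is distributed like $\RSet(x)$. By submodularity,
\[
 f(Z'\cup Y)\ge f(Z\cup Z'\cup Y)-\sum_{u\in Z}f(u\mid Z')_+ \enspace.
\]
Condition on the run of the algorithm. Since $\|z\|_\infty\le\eps$, Lemma~\ref{lem:sampling} shows that the first term has expectation at least $(1-\eps)F_Z((1-\eps)\hat x)$, which is at least $(1-\eps)^2F_Z(\hat x)$ by concavity. Together with (iii), we get
\[
 \bE[F(x)]\ge(1-\eps)^2\big(\chi(1-\eps^2)-\eps\big)V-\eps V\ge(\chi-4\eps)V \enspace.
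\]
The theorem follows by rescaling $\eps$.
\end{proof}

\section{Width Reduction}\label{sec:width}

In this section we prove Theorem~\ref{thm:width} using Algorithm~\ref{alg:width}. In each round this algorithm samples from a point of $P$ that is spread over the elements whose marginals are still large. The permitted concentration $\tau_t$ grows geometrically, so an element that keeps a large marginal eventually has to compete for a large coordinate.

\begin{algorithm}
\caption{\textsf{Width Reduction}$(f,P,\eps)$}\label{alg:width}
\DontPrintSemicolon
Let $T=\lceil2\ln n\rceil$ and $Z_0=\varnothing$, and denote $\tau_t=e^t/n$ and $w^t_u=f(u\mid Z_t)_+$.\\
\For{$t=0$ \KwTo $T-1$}{
 Obtain $x^t$ by applying Lemma~\ref{lem:fw} to $w^t$, $c=(\ln\tau_t)\cdot w^t$ and $\zeta=1$.\\
 Sample $A_t=\RSet(\eps^2x^t/T)$, and let $Z_{t+1}=Z_t\cup A_t$.
}
\Return{$Z=Z_T$ and the vector $z$ given by $z_u=1-\prod_{t<T}(1-\eps x^t_u/T)$.}
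\end{algorithm}

Each iteration makes one round of $n+1$ queries. We have $z\le\frac\eps T\sum_tx^t\in\eps P$. Similarly, the marginal vector of $Z$ is in $\eps^2P$, which proves (i) and shows that $\bE[f(Z)]\le V$. The other two parts use the next lemma.

\begin{lemma}\label{lem:increments}
Let $p\in(0,1]$, $S_0=\varnothing$ and $S_{t+1}=S_t\cup\RSet(px^t/T)$ for $0\le t<T$, where $x^t\in P$ may depend on anything that happened before this sample is drawn. Then,
\[
 \frac pT\sum_{t<T}\bE\Big[\sum_ux^t_u\cdot f(u\mid S_{t+1})_+\Big]\le V \enspace.
\]
\end{lemma}
\begin{proof}
Reveal each sample one element at a time, and insert the sampled elements immediately. Just before $u$ is revealed in step $t$, the positive part of its marginal is at least $f(u\mid S_{t+1})_+$, and it is then sampled with probability $px^t_u/T$. Hence, the left side is at most the expected sum of the positive increments of $f$ in this process. Let $S^*$ consist of the elements whose insertion had a positive increment. By submodularity and non-negativity, this sum is at most $f(S^*)$. The marginal vector of $S^*\subseteq S_T$ is in $P$, and thus, $\bE[f(S^*)]\le V$.
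\end{proof}

\begin{lemma}
$\bE[\Lambda(f_Z)]\le7V/\eps^2$.
\end{lemma}
\begin{proof}
Let $\varphi_t(s)=s(1+\ln(\tau_t/s))$, with $\varphi_t(0)=0$, and let $\Psi_t=\max_{v\in P}\sum_uw^t_u\varphi_t(v_u)$. We use the inequality $s(1+\ln(c/s))\le c$, and the bounds $\zero \le w^{t+1}\le w^t\le V\one$. In particular, $\Psi_0\le V$. For every $v\in P$,
\[
 \varphi_{t+1}(v_u)=v_u\Big(1+\ln\frac{e\bar x^t_u}{v_u}\Big)+v_u\ln\frac{\tau_t}{\bar x^t_u}\le e\bar x^t_u+v_u\ln\frac{\tau_t}{\bar x^t_u} \enspace.
\]
Since $P$ is down-closed, there is $v'\in P$ with $w^t\circ v'=w^{t+1}\circ v$. By the choice of $x^t$,
\[
 \sum_uw^{t+1}_uv_u\ln\frac{\tau_t}{\bar x^t_u}=\sum_uw^t_uv'_u\ln\frac{\tau_t}{\bar x^t_u}\le\sum_uw^t_ux^t_u\ln\frac{\tau_t}{\bar x^t_u}+V\le\Psi_t+V \enspace.
\]
Hence, $\Psi_{t+1}\le\Psi_t+e\ip{w^{t+1}}{x^t}+4V$. Lemma~\ref{lem:increments} with $p=\eps^2$ now gives $\bE[\Psi_T]\le V+4TV+eTV/\eps^2$. On the other hand, $\varphi_T(s)\ge sT/2$ for $s\in[0,1]$. Therefore,
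\[
 \bE[\Lambda(f_Z)]\le\bE[f(Z)]+\tfrac2T\bE[\Psi_T]\le10V+6V/\eps^2\le7V/\eps^2 \enspace.\qedhere
\]
\end{proof}

It remains to prove (iii). For the analysis, draw in iteration $t$ an additional independent sample $A'_t=\RSet(\eps x^t/T)$, and let $Z'_{t+1}=A'_0\cup\dots\cup A'_t$. Given the run of the algorithm, $Z'_T$ is distributed like $\RSet(z)$. Given the history before iteration $t$, the sets $A_t$ and $Z'_{t+1}$ are independent. Thus,
\[
 \bE\Big[\sum_{u\in Z}f(u\mid Z'_T)_+\Big]\le\sum_{t<T}\bE\Big[\sum_{u\in A_t}f(u\mid Z'_{t+1})_+\Big]=\frac{\eps^2}T\sum_{t<T}\bE\Big[\sum_ux^t_uf(u\mid Z'_{t+1})_+\Big]\le\eps V \enspace,
\]
where the last step is Lemma~\ref{lem:increments} with $p=\eps$.

\section{Finding a Bounded Direction}\label{sec:direction}

In this section we prove Theorem~\ref{thm:direction}. We group the elements into a constant number of classes according to their coordinates in $x$, and summarize the triple $(h,x,O)$ by a few functions of constantly many variables. If these functions are nearly balanced, then the definition of $\chi$ yields a good point below $x$. Otherwise, some vector of marginals separates $o$ from $x$.

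\subsection{Profiles}

Fix $\kappa$, a rational vector $q\in(0,1-\kappa]^k$ and a constant $C\ge1$, and let $\eta=\frac\kappa2\min_jq_j$. Given an integer $\Delta\ge10$, let $\Gamma=\Delta^2$. A \emph{profile} is a triple $(\Phi_0,\Phi_1,\nu)$ of polynomials in $(\beta,a,b)\in[0,\Gamma]\times[0,1]^k\times[0,1]^k$ with the following properties on this box.
\begin{enumerate}
\item[(P1)] $\Phi_0$ and $\Phi_1$ are non-negative, DR-submodular and at most $C(1+\beta)$. The first order partial derivatives of $\Phi_0$ are at most $C$, and $\Phi_1(0,\one,\zero)\le2$.
\item[(P2)] The functions $\mu=\Phi_1-\Phi_0$ and $\nu$ are non-increasing in every variable, and $\mu_+\le\nu\le1$.
\end{enumerate}
Informally, $a_j$ and $b_j$ are the levels of the elements of class $j$ that are inside and outside $O$, and $\beta$ scales the very small coordinates of $x$. The function $\Phi_1$ differs from $\Phi_0$ by the addition of the elements of $O$ that have very small coordinates.

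Let $G(\beta,y)=\Phi_0(\beta,y,y)$. The \emph{candidates} are the finitely many points $(\beta,y)$ with $\beta\in\{0,\kappa^2,2\kappa^2,\dots,1\}$ and $y_j\in\{0,\kappa^2q_j,2\kappa^2q_j,\dots,q_j\}$. On $\Omega=[0,2\Delta]\times[0,1-\eta]^k$ define the \emph{imbalances}
\[
 I_0(\beta,y)=(\nu-\partial_\beta\Phi_0)(\beta,y,y)
 \qquad\text{and}\qquad
 I_j(\beta,y)=\cD_j\Phi_0(\beta,y,y)\quad(1\le j\le k) \enspace.
\]
Given $\xi>0$, fix a partition of $\Omega$ into finitely many boxes, called cells, of diameter at most $\xi$. The \emph{tests} are the following linear functionals of the profile: for every $0\le j\le k$ and every cell, the averages of $I_j$ and of $-I_j$ over the cell; and in addition, $-\mu(\Gamma,\one,\one)$.

\begin{lemma}\label{lem:profile}
There are $\Delta$ and $\xi\in(0,1]$, depending only on $\kappa$, $q$ and $C$, such that every profile whose tests are all at most $\xi$ has a candidate with $G(\beta,y)\ge\chi\Phi_1(0,\one,\zero)-15\kappa$.
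\end{lemma}

The proof, given in Appendix~\ref{app:profile}, turns such a profile into a function that is admissible in~\eqref{eq:chi}. We use the lemma through its dual form.

\begin{corollary}\label{cor:certificate}
There are a rational distribution $\lambda$ over the candidates, and rational weights $\alpha_\sigma\ge0$ for the tests $\sigma$ with $\sum_\sigma\alpha_\sigma\le1/\xi$, such that every profile obeys
\[
 \chi\Phi_1(0,\one,\zero)\le\bE_{(\beta,y)\sim\lambda}[G(\beta,y)]+\sum_\sigma\alpha_\sigma\sigma+16\kappa \enspace.
\]
\end{corollary}
\begin{proof}
Map each profile to the vector of the numbers $G(\beta,y)+\sigma/\xi-\chi\Phi_1(0,\one,\zero)$, indexed by a candidate and by $\sigma$, which is a test or the zero functional. The image is convex. Each vector in it has a coordinate of value at least $-15\kappa$: if some test exceeds $\xi$, this holds because $\chi\Phi_1(0,\one,\zero)\le1$, and otherwise it holds by Lemma~\ref{lem:profile}. By the separation theorem, one convex combination of the coordinates is at least $-15\kappa$ on the entire image. The image is bounded, so the combination can be made rational at a cost of $\kappa$.
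\end{proof}

\subsection{Estimating Marginals}

From now on $h$, $H$ and $w$ are as in Theorem~\ref{thm:direction}. The next lemma estimates the expected marginals of a set of bounded weight, although their negative parts may have heavy tails.

\begin{lemma}\label{lem:estimate}
Let $C'$ and $\zeta$ be positive constants. Given $D\subseteq\cN$ and $p\in[0,1]^\cN$ with $w(D)\le C'$ and $\ip wp\le C'$, one can estimate the vector $(\bE[h(u\mid\RSet(p))])_{u\in D}$ with expected $\ell_1$ error at most $\zeta$, using $O(n\log^2n)$ queries in two rounds.
\end{lemma}
\begin{proof}
For a sample $S=\RSet(p)$ and $Y\subseteq D$, let $c(Y)=w(Y)-h(Y\mid S)$. By submodularity, $c$ is non-negative, monotone, and superadditive on disjoint sets. It suffices to estimate $m_u=\bE[c(u)]$. We have $c(D)\le C'+1+w(S)$, and $w(S)$ has mean and variance at most $C'$. Hence, $\bE[c(D)^2]=O(1)$ and $\sum_um_u=O(1)$.

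Let $r$ be a large integer constant, and let $\theta_i=2^i/n$. Band $0$ is $[0,\theta_1)$, and for $1\le i\le\log_2(rn)$, band $i$ is $[\theta_i,\theta_{i+1})$. For band $i$ we draw $r2^i$ independent samples $S$. For a sample of band $0$ we \emph{inspect} every $u\in D$, that is, we query $c(u)$.

For a sample of band $i\ge1$, we place each element of $D$ independently in one of $\lceil r/\theta_i\rceil$ uniformly random buckets. Give the elements distinct binary labels of length $O(\log n)$. For each bucket $Y$ and each bit position, query $c$ on the elements of $Y$ whose label has a $1$ in this position. Form the label that has a $1$ exactly in the positions whose answer is at least $\theta_i$. If it is the label of an element of $Y$, inspect this element in the second round. Each of the $O(\log n)$ bands costs $O(r^2n\log n)$ queries.

Let $\hat m_u$ be the sum of $c(u)/(r2^i)$ over all bands $i$, and over all samples of band $i$ in which $u$ is inspected and $c(u)$ lies in band $i$. We first bound the bias. Fix $S$, and suppose that $c(u)$ lies in a band $i\ge1$. By monotonicity, $u$ is inspected whenever its bucket $Y$ obeys $c(Y\setminus\{u\})<\theta_i$. The bucket of $u$ is independent of the other choices, so superadditivity and Markov's inequality bound the probability of the opposite event by $c(D)/r$. If $c(u)$ lies above all the bands, then $c(D)/r\geq 1$. Therefore, $\bE[\hat m_u]\le m_u$ and
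\[
 \sum_{u\in D}(m_u-\bE[\hat m_u])\le\bE\Big[\sum_{u\in D}c(u)\cdot c(D)/r\Big]\le\bE[c(D)^2]/r=O(1/r) \enspace.
\]
Next, $\hat m_u$ is a sum of independent terms in $[0,2/(rn)]$, so its variance is at most $2m_u/(rn)$. By Cauchy--Schwarz, the standard deviations sum to $O(r^{-1/2})$. The lemma follows for a large enough $r$.
\end{proof}

\subsection{The Algorithm and its Analysis}

We define thresholds $1/2=\delta_0>\delta_1>\dots>\delta_{1/\kappa}$ recursively, together with one set of parameters for every $\ell\in\{1,\dots,1/\kappa\}$. Given $\delta=\delta_{\ell-1}$, let $k$ be the least integer with $(1-\kappa)^k\le\delta$, and let $q_j=(1-\kappa)^j$ and $C=2/\delta$. Take $\eta,\Delta,\Gamma,\xi,\lambda,\alpha$ from above, and set
\[
 K=\frac{C(1+2\Delta)/\eta+3}{\kappa} \enspace,\qquad \zeta=\frac{\kappa\xi}4 \enspace,\qquad \delta_\ell=\delta'=\frac{\zeta}{2C(1+\Gamma)} \enspace.
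\]
All these numbers depend only on $\kappa$ and $\ell$.

The algorithm picks $\ell$ uniformly at random. It calls the elements of $L=\{u:x_u<\delta'\}$ \emph{light} and those of $D_0=\{u:x_u\ge\delta\}$ \emph{dense}. Notice that $w(D_0)\le1/\delta$. The \emph{class} of a dense element $u$ is the least $j\geq 1$ with $q_j\le x_u$, and it obeys $(1-\kappa)x_u\le q_j\le x_u$. The algorithm then performs three steps. Vectors are zero wherever they are not specified.

\paragraph{Step 1: discarding harmful dense elements.}
Let $p^*$ equal $2\Delta x_u$ on $L$ and $1-\eta$ on $D_0$. Using Lemma~\ref{lem:estimate} and~\eqref{eq:basic}, compute an estimate $\psi^*$ of $(\partial_uH(p^*))_{u\in D_0}$ with expected $\ell_1$ error at most $\zeta$. Let $D=\{u\in D_0:\psi^*_u\ge-Kw_u\}$. From now on, $p(\beta,y)$ denotes the vector that equals $\beta x_u$ on $L$ and $y_j$ on the elements of $D$ of class $j$.

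\paragraph{Step 2: a chain of light elements.}
Sample $R=\RSet(\Gamma x\circ\one_L)$, and let $A=R\cup D$. Order $L$ by non-increasing $x_u$. For $u\in L$, let $d_u$ be the marginal of $u$ with respect to the union of $A$ and the elements preceding $u$. Let $X=\{u\in L:d_u<-Kw_u\}$.

\paragraph{Step 3: one vector for each test.}
For every test $\sigma$, define $g^\sigma$ as follows. If $\sigma$ is associated with a cell, first draw a uniformly random point $(\beta,y)$ of the cell, and let $p=p(\beta,y)$.
\begin{itemize}
\item If $\sigma$ is the average of $\pm I_0$, sample $S=\RSet(p)$ and let $g^\sigma_u=\pm h(u\mid S)_+$ for $u\in L$.
\item If $\sigma$ is the average of $\pm I_j$ for $j\ge1$, estimate $(\partial_uH(p))_{u\in D}$ with expected $\ell_1$ error at most $\zeta$. Let $\psi_u$ be the point of $[-Kw_u,w_u]$ nearest to the estimate for $u$, and let $g^\sigma_u=\pm(1-\kappa)\psi_u$ for the elements $u\in D$ of class $j$.
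\item If $\sigma=-\mu(\Gamma,\one,\one)$, let $g^\sigma_u=-\max\{d_u,-Kw_u\}$ for $u\in L$.
\end{itemize}
The output is $\hat x=p(\beta,y)$ for a candidate drawn from $\lambda$, together with $g=w\circ\one_X+\sum_\sigma\alpha_\sigma g^\sigma$.

\medskip
Clearly, $\zero\le\hat x\le x$ and $|g_u|\le(1+K/\xi)w_u$, so we can take $B$ to be the maximum of $1+K/\xi$ over $\ell$. The algorithm makes $O_\kappa(n\log^2n)$ queries in $O(1)$ rounds. It remains to prove the inequality of Theorem~\ref{thm:direction}.

Fix $\ell$ and the outcome of Step~1, and let $O$ be independent of the algorithm. For $u\in D$ of class $j$, let
\[
 \tilde o_u=q_j+(1-\kappa)\big((\one_O)_u-x_u\big) \enspace.
\]
Then $\tilde o_u-(1-\kappa)(\one_O)_u\in[0,\kappa x_u]$, and in particular, $\tilde o_u\in[0,1]$. Given $O$ and $R$, let $S=S(\beta,a,b)$ contain independently each element of $R$ with probability $\beta/\Gamma$, and each $u\in D$ of class $j$ with probability $\tilde o_ua_j+(1-\tilde o_u)b_j$. Let $O'=(O\cap L)\setminus(R\cup X)$, and define
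\[
 \Phi_0=\bE[h(S)] \enspace,\qquad \Phi_1=\bE[h(S\cup O')] \enspace,\qquad \nu=\bE\Big[\sum_{u\in O\cap L}h(u\mid S)_+\Big] \enspace,
\]
where the expectations are over $O$, $R$ and $S$.

\begin{lemma}\label{lem:isprofile}
The triple $(\Phi_0,\Phi_1,\nu)$ is a profile, and $G(\beta,y)=H(p(\beta,y))$.
\end{lemma}
\begin{proof}
Given $O$ and $R$, the set $O'$ is fixed, and the probabilities defining $S$ are non-negative linear functions of $(\beta,a,b)$. Hence, $\Phi_0$ and $\Phi_1$ are non-negative DR-submodular polynomials. Since $w$ bounds all the marginals, both are at most $h(\varnothing)+\ip wo+w(D)+\beta\ip wx\le C(1+\beta)$, the derivatives of $\Phi_0$ are at most $\max\{\ip wx,w(D)\}\le C$, and $\Phi_1(0,\one,\zero)\le h(\varnothing)+\ip wo+\kappa\ip wx\le2$.

The set $O'$ is disjoint from $A\supseteq S$, so $\mu=\bE[h(O'\mid S)]$ is non-increasing. The function $\nu$ is non-increasing as well, and $\mu_+\le\nu\le\ip wo\le1$ by submodularity. Finally, for $a=b=y$ the set $S$ is independent of $O$ and is distributed like $\RSet(p(\beta,y))$.
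\end{proof}

We record one more fact. The sets $\{u\in L:x_u>s\}$ are prefixes of the order of Step~2, and they are empty for $s\geq\delta'$. Thus, $\ip dx=\int_0^{\delta'}h(\{u\in L:x_u>s\}\mid A)\,ds\ge-\delta'h(A)$. Since $\bE[h(A)]\le C(1+\Gamma)$,
\begin{equation}\label{eq:chain}
 \bE[\ip dx]\ge-\zeta \enspace.
\end{equation}
In the next two lemmata only $\ell$ is fixed, and the expectations include Step~1.

\begin{lemma}\label{lem:tests}
For every test $\sigma$, $\bE[\sigma]\le\bE[\ip{g^\sigma}{o-x}]+2\zeta$.
\end{lemma}
\begin{proof}
Let $(\beta,y)\in\Omega$, $p=p(\beta,y)$ and $S=\RSet(p)$. By~\eqref{eq:basic},
\[
 I_0(\beta,y)=\sum_{u\in L}o_u\bE[h(u\mid S)_+]-\sum_{u\in L}\frac{x_u\bE[h(u\mid S)]}{1-\beta x_u} \enspace.
\]
We have $1\le1/(1-\beta x_u)\le1+4\Delta\delta'\le2$ for $u\in L$. By~\eqref{eq:basic} again, the second sum differs from $\sum_{u\in L}x_u\bE[h(u\mid S)_+]$ by at most $4\Delta\delta'\ip wx+2\delta'H(p)\le4\delta'C(1+\Gamma)=2\zeta$. Averaging over a cell handles the tests of $I_0$.

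For $j\ge1$, the operator $\cD_j$ changes the probability of an element $u$ of class $j$ at the rate $(1-q_j)\tilde o_u-q_j(1-\tilde o_u)=\tilde o_u-q_j$. Hence,
\[
 I_j(\beta,y)=(1-\kappa)\sum_{u\in D\text{ of class }j}(o_u-x_u)\cdot\partial_uH(p) \enspace.
\]
Since $p\le p^*$, every $u\in D$ obeys $w_u\ge\partial_uH(p)\ge\partial_uH(p^*)\ge-Kw_u-|\psi^*_u-\partial_uH(p^*)|$. Thus, the truncation in Step~3 adds at most the error of $\psi^*$, and the expected $\ell_1$ error of $\psi$ is at most $2\zeta$. As $|o_u-x_u|\le1$, this handles the tests of $I_j$.

Finally, let $\sigma=-\mu(\Gamma,\one,\one)=-\bE[h(O'\mid A)]$. Submodularity gives $h(O'\mid A)\ge\sum_{u\in O'}d_u$. Every $u\in O'$ has $d_u=-g^\sigma_u$, and every $u\in R\cup X$ has $g^\sigma_u\ge0$. Hence, $-h(O'\mid A)\le\ip{g^\sigma}{\one_O}$, and $\sigma\le\bE[\ip{g^\sigma}o]$ because $O$ is independent of $R$. Since $g^\sigma\le-d$, Inequality~\eqref{eq:chain} gives $\bE[\ip{g^\sigma}x]\le\zeta$.
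\end{proof}

\begin{lemma}\label{lem:comparator}
Let $M=\cN\setminus(L\cup D_0)$. Then,
\[
 \bE[\Phi_1(0,\one,\zero)]\ge\bE[h(O)]-\bE[\ip{w\circ\one_X}{o-x}]-\ip{w\circ\one_M}o-3\kappa-\zeta \enspace.
\]
\end{lemma}
\begin{proof}
Let $O''=(O\cap D)\cup O'$. At $(0,\one,\zero)$, the probabilities defining $S\cup O'$ are within $\kappa$ of $\one_{O''}$ in every coordinate. By Lemma~\ref{lem:perturb}, and since $\bE[h(O'')]\le1$, we get $\Phi_1(0,\one,\zero)\ge\bE[h(O'')]-2\kappa$. Also, $h(O'')\ge h(O)-w(O\setminus O'')$, and the elements of $O\setminus O''$ lie in $M$, $R$, $D_0\setminus D$ or $X$.

The contribution of $M$ is $\ip{w\circ\one_M}o$, and that of $R$ is at most $\Gamma\delta'\le\zeta$. By~\eqref{eq:basic}, $\sum_{u\in D_0}(\partial_uH(p^*))_-\le H(p^*)/\eta\le C(1+2\Delta)/\eta$, and therefore, $K\cdot\bE[w(D_0\setminus D)]\le C(1+2\Delta)/\eta+1$. The contribution of $X$ is $\bE[\ip{w\circ\one_X}{o-x}]+\bE[\ip{w\circ\one_X}x]$. By $d\le w$ and~\eqref{eq:chain},
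\[
 K\cdot\bE[\ip{w\circ\one_X}x]\le\bE[\ip{d_-}x]\le\ip wx-\bE[\ip dx]\le2 \enspace.
\]
By the choice of $K$, $\bE[w(D_0\setminus D)]+\bE[\ip{w\circ\one_X}x]\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direction}]
Fix $\ell$, apply Corollary~\ref{cor:certificate} to the profile of Lemma~\ref{lem:isprofile}, and take the expectation over Step~1. The proof of Lemma~\ref{lem:comparator} bounds $\bE[w(O\setminus O'')]$, a non-negative loss, so its bound on this loss remains valid after the loss is multiplied by $\chi\le1$. Together with Lemma~\ref{lem:tests}, this gives
\[
 \chi\cdot\bE[h(O)]\le\bE[H(\hat x)]+\bE[\ip g{o-x}]+\ip{w\circ\one_M}o+19\kappa+\zeta+2\zeta/\xi \enspace.
\]
Here $\zeta+2\zeta/\xi\le\kappa$. The sets $M$ of the $1/\kappa$ values of $\ell$ are disjoint, so the average of $\ip{w\circ\one_M}o$ over $\ell$ is at most $\kappa\ip wo\le\kappa$.
\end{proof}

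{\small

}

\appendix
\section{Proof of Lemma~\ref{lem:profile}}\label{app:profile}

We begin with a way to enforce balance. Let $J$ be a smooth function of $(a,b)$, and let $E_j(y)=\cD_jJ(y,y)$. Define
\[
 J^\circ(a,b)=J(a,b)-\sum_j(a_j-b_j)\cdot E_j\big(q\circ a+(\one-q)\circ b\big) \enspace.
\]
The operator $\cD_i$ annihilates $q\circ a+(\one-q)\circ b$, and $\cD_i(a_j-b_j)$ is $1$ for $i=j$ and $0$ otherwise. Hence, $J^\circ$ is balanced, and it agrees with $J$ when $a=b$.

As a first consequence, the ratio in~\eqref{eq:chi} is at least $\chi$ for every \emph{smooth} balanced $J$ that is positive and has strictly negative Hessian entries. Indeed, approximate $J$ in the $C^3$ norm by rational polynomials $J_i$. Then $J_i^\circ$ are balanced rational polynomials that converge to $J$ in the $C^2$ norm, so they are eventually admissible in~\eqref{eq:chi}.

Now consider a profile whose tests are all at most $\xi$. We build from it a smooth function of this kind with one additional class, which represents the light elements. Write $z=(a,b)$. Constants hidden by $O(\cdot)$ depend only on $\kappa$, $q$ and $C$, and those hidden by $O_\Delta(\cdot)$ may also depend on $\Delta$. We choose $\Delta$ large, and then $\xi$ small, both independently of the profile. Two further parameters, $\tau$ and then $q_0$, are chosen small depending on the profile. Notice that $-\xi\le\mu\le1$ everywhere, by (P2) and the last test.

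\paragraph{Smoothing.}
Let $t_0,\dots,t_k$ be independent with a fixed smooth density supported inside $(0,\eta)$, and let $t=(t_1,\dots,t_k)$. For $\beta\in[0,\Delta]$, define
\[
 \pi(\beta,a,b)=\big(\beta+t_0(\beta+1),\ (1-2\eta)a+t,\ (1-2\eta)b+t\big) \enspace.
\]
Let $\bar\Phi_i=\bE[\Phi_i(\pi)]$, $\bar\mu=\bar\Phi_1-\bar\Phi_0$ and $\bar\nu=\bE[(1+t_0)\nu(\pi)]$. The functions $\bar\Phi_i$ are non-negative and DR-submodular, $\bar\mu$ and $\bar\nu$ are non-increasing, $-\xi\le\bar\mu\le1$ and $\bar\mu\le\bar\nu$. We claim that
\begin{equation}\label{eq:derivatives}
 \partial_\beta\bar\Phi_i\ge-O(1/\Delta) \enspace,\qquad |\partial_\beta\bar\mu|=O\big(1/(\beta+1)\big) \enspace,\qquad \|\nabla_z\bar\mu\|_\infty=O(1) \enspace.
\end{equation}
The first coordinate of $\pi$ is at most $2\Delta$. There, concavity in $\beta$ and non-negativity give $\partial_\beta\Phi_i\ge-C(1+2\Delta)/(\Delta^2-2\Delta)$, which proves the first bound. Next,
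\[
 \partial_\beta\bar\mu=\bE\Big[\frac{1+t_0}{\beta+1}\cdot\partial_{t_0}\mu(\pi)\Big]
 \qquad\text{and}\qquad
 (\partial_{a_j}+\partial_{b_j})\bar\mu=(1-2\eta)\cdot\bE[\partial_{t_j}\mu(\pi)] \enspace.
\]
Integration by parts and $|\mu|\le1$ give the other two bounds, because $\partial_{a_j}\bar\mu$ and $\partial_{b_j}\bar\mu$ have the same sign.

Let $\bar I_0,\dots,\bar I_k$ be the imbalances of $(\bar\Phi_0,\bar\Phi_1,\bar\nu)$, on the domain $[0,\Delta]\times[0,1]^k$. By the chain rule, $\bar I_0$ is the expectation of $(1+t_0)I_0$, and $\bar I_j$ for $j\geq1$ is the expectation of $(1-2\eta)I_j$, at the point of $\Omega$ given by $\pi$. Thus, $\bar I_j(\beta,y)$ is the integral over $\Omega$ of $I_j$ against a kernel that is smooth in all its variables and does not depend on the profile. On $\Omega$ we have $|I_j|=O_\Delta(1)$, since the derivatives of $\Phi_0$ there are at most $C$ and, by concavity, at least $-\Phi_0/\eta$. On each cell, the kernel and its first and second derivatives in $(\beta,y)$ are within $O_\Delta(\xi)$ of constants, and the average of $I_j$ is at most $\xi$ in absolute value. Therefore,
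\begin{equation}\label{eq:small}
 \|\bar I_j\|_{C^2}=O_\Delta(\xi)\qquad(0\le j\le k) \enspace.
\end{equation}

\paragraph{Extending to all $\beta\ge0$.}
Let $\theta$ be a smooth non-increasing function that equals $1$ on $[0,\Delta/3]$ and $0$ on $[2\Delta/3,\infty)$, with $|\theta'|=O(1/\Delta)$ and $|\theta''|=O(1/\Delta^2)$. Let $\omega(a_0)=\tau(1-e^{-a_0/\tau})$. For $a_0\in[0,1]$ and $\beta\ge0$, define
\[
 J_1(a_0,\beta,z)=\theta(\beta)\cdot\big[\bar\Phi_0+a_0\bar\mu+\omega(a_0)(\bar\nu-\bar\mu)\big](\beta,z)-\int_0^\beta\theta'(s)\bar\Phi_0(s,z)\,ds \enspace.
\]
This function is smooth and non-negative, and it is independent of $(a_0,\beta)$ for $\beta\ge2\Delta/3$.

We bound its Hessian entries from above. First, $\partial_{a_0}J_1=\theta\cdot[(1-\omega')\bar\mu+\omega'\bar\nu]$, where $\omega'\in[0,1]$ is decreasing. Hence, the $(a_0,a_0)$ and $(a_0,z)$ entries are non-positive, and the $(a_0,\beta)$ entry is at most $|\theta'|\xi=O(\xi/\Delta)$. The contribution of $\omega$ to the remaining entries tends to $0$ uniformly with $\tau$, so we take $\tau$ small enough that it is at most $1/\Delta^2$. Let $\Psi=\bar\Phi_0+a_0\bar\mu$, which is a convex combination of $\bar\Phi_0$ and $\bar\Phi_1$. Omitting the term of $\omega$, the $(z,z)$ entries are non-positive, and $\partial_\beta J_1=\theta\partial_\beta\Psi+a_0\theta'\bar\mu$. So the $(\beta,z)$ entries are at most $|\theta'|\cdot\|\nabla_z\bar\mu\|_\infty=O(1/\Delta)$, and the $(\beta,\beta)$ entry is at most
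\[
 \theta'\partial_\beta\Psi+a_0\theta'\partial_\beta\bar\mu+a_0\theta''\bar\mu\le O(1/\Delta^2) \enspace,
\]
by~\eqref{eq:derivatives} and because $\theta'$ vanishes for $\beta\le\Delta/3$.

At points with $a_0=0$ and $a=b=y$, a direct computation gives
\begin{equation}\label{eq:imbalance}
 \partial_{a_0}J_1-\partial_\beta J_1=\theta\bar I_0
 \qquad\text{and}\qquad
 \cD_jJ_1=\theta\bar I_j-\int_0^\beta\theta'(s)\bar I_j(s,y)\,ds \enspace.
\end{equation}
By~\eqref{eq:small}, these functions of $(\beta,y)$ have $C^2$ norm $O_\Delta(\xi)$.

\paragraph{Making the Hessian negative.}
Let $q_0\in(0,1/2]$ be rational, and substitute $\beta=b_0/q_0$ with $b_0\in[0,1]$. We now have a function of $k+1$ pairs of variables, with the vector $(q_0,q)$. Let
\[
 m=a_0+(1-q_0)\beta=\frac{q_0a_0+(1-q_0)b_0}{q_0}
 \qquad\text{and}\qquad
 s=\frac1k\sum_{j=1}^k\big(q_ja_j+(1-q_j)b_j\big) \enspace,
\]
and define $J_2=J_1+U$, where
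\[
 U=\kappa\cdot\big[(1+m)(3-s-s^2)+\Delta(1-e^{-m/\Delta})\big] \enspace.
\]
The function $U$ is balanced and at least $\kappa$, and it is at most $7\kappa$ when $m\le1$. There is $c>0$, depending only on $\kappa$ and $q$, such that its Hessian in the variables $(a_0,\beta,z)$ has the following properties. The entries involving a variable of $z$ are at most $-c$. The other entries are negative everywhere, and are at most $-c/\Delta$ when $\beta\le2\Delta$. For large $\Delta$ and small $\xi$, the bounds on the Hessian of $J_1$ show that $J_2$ has the same properties with $c/2$ in place of $c$.

\paragraph{Restoring balance.}
Let $J=J_2^\circ$. We regard the functions $E_0,\dots,E_k$ of $J_2$ as functions of $(\beta,y)$, where $a_0=b_0=q_0\beta$. They equal $(1-q_0)\partial_{a_0}J_1-\partial_\beta J_1$ and $\cD_jJ_1$ at the corresponding points. As $q_0\to0$ they converge in the $C^2$ norm to the functions in~\eqref{eq:imbalance}, so for small $q_0$ their norm is $O_\Delta(\xi)$. Moreover, for $\beta\ge2\Delta/3$ the function $E_0$ vanishes and the others do not depend on $\beta$. With $\tilde y=q\circ a+(\one-q)\circ b$, we have
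\[
 J_2-J=(a_0-q_0\beta)E_0(m,\tilde y)+\sum_{j=1}^k(a_j-b_j)E_j(m,\tilde y) \enspace.
\]
This function has $C^2$ norm $O_\Delta(\xi)$ in the variables $(a_0,\beta,z)$, and it is independent of $(a_0,\beta)$ when $\beta>2\Delta$. Thus, for small $\xi$ all the Hessian entries of $J$ are strictly negative, and $J>J_1\geq 0$. Passing from $\beta$ to $b_0$ preserves the signs of the entries. Hence, the ratio in~\eqref{eq:chi} for $J$ is at least $\chi$.

\paragraph{Comparing the values.}
The denominator of this ratio is the value of $J$ at $a_0=1$, $\beta=0$ and $z=(\one,\zero)$. By Lemma~\ref{lem:perturb} with $p=2\eta\le\kappa$, it is at least
\[
 \bar\Phi_1(0,\one,\zero)\ge(1-\kappa)^2\Phi_1(0,\one,\zero)\ge\Phi_1(0,\one,\zero)-4\kappa \enspace.
\]
The numerator is attained at a point with $a_0=b_0=q_0\beta$, $m=\beta\le1$ and $a=b=y\le q$. There $J=J_1+U$ and $\theta=1$, so for small $q_0$ the numerator is at most $\bar\Phi_0(\beta,y,y)+8\kappa$. The value $\bar\Phi_0(\beta,y,y)$ is an average of values $G(\beta',y')$ with $\beta'\le1+\kappa$, $y'\le(1+\kappa)q$ and $y'\le(1-\kappa/2)\one$. One of these points therefore has
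\[
 G(\beta',y')\ge\chi\big(\Phi_1(0,\one,\zero)-4\kappa\big)-8\kappa\ge\chi\Phi_1(0,\one,\zero)-10\kappa \enspace.
\]
Divide $(\beta',y')$ by $1+\kappa$, and round the result up to a candidate. The rounding adds at most $\kappa^2$ to each coordinate, so Lemma~\ref{lem:perturb} applies to $G$ with $p=2\kappa$. Since $\chi\Phi_1(0,\one,\zero)\le1$, the value of this candidate is at least
\[
 (1-2\kappa)^2\,G(\beta',y')\ge\chi\Phi_1(0,\one,\zero)-15\kappa \enspace.
\]
This completes the proof of Lemma~\ref{lem:profile}. \qed

\end{document}
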